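# A short proof of the Meda–Vallarino multiplier theorem, including the endpoint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the weak type $(1,1)$ theorem of Meda and Vallarino for spherical multipliers on symmetric spaces of the noncompact type. Both parts of their theorem follow from one statement, the endpoint case $\kappa=1$, which they left open. The number of derivatives required is unchanged. In place of pointwise kernel asymptotics and Strömberg's theorem, we use the spectral gap and the Cauchy–Schwarz inequality.

## 1. Introduction

Let $X=G/K$ be a symmetric space of the noncompact type, of dimension $n$ and rank $\ell$, and put
$$J=\lfloor n/2\rfloor+1 .$$
The symbols $\mathfrak a$, $\mathfrak a^+$, $W$, $\rho$ have their usual meaning. Using the Killing form, identify $\mathfrak a^*$ and $\mathfrak a$ with $\mathbb R^{\ell-1}\times\mathbb R$ so that $\rho=(0,|\rho|)$. Write $H=(H',H_\ell)$, and for a multi-index $I=(I',i_\ell)$ set
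$$\langle I\rangle=i_\ell+|I'|/2 .$$

Let $\mathbf W$ be the interior of the convex hull of $W\rho$, and define
$$T=\mathfrak a+i\mathbf W,\qquad T^+=\mathfrak a+i\big(\mathbf W\cap\overline{\mathfrak a^+}\big),\qquad Q(\zeta)=\zeta\cdot\zeta+|\rho|^2 .$$
The function $Q$ maps $T$ into the region $\mathbf P=\{x+iy: y^2<4|\rho|^2x\}$.

For a bounded $W$-invariant function $m$ on $\mathfrak a$, let $\operatorname{Op}(m)$ be the $G$-invariant operator on $L^2(X)$ with spherical multiplier $m$. Its norm is $\|m\|_\infty$. The positive Laplace–Beltrami operator $\mathcal L$ satisfies $\mathcal L\ge|\rho|^2$ and $M(\mathcal L)=\operatorname{Op}(M\circ Q)$.

For an operator $S$ on $L^2(X)$, let $\|S\|_{\rm weak}$ be the least $C$ such that
$$t\,|\{|Sf|>t\}|\le C\|f\|_1\qquad(f\in L^1\cap L^2,\ t>0).$$
If it is finite, $S$ extends by density to a bounded operator from $L^1$ to $L^{1,\infty}$.

### Known results

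Following work that began with Clerc and Stein [CS], Anker proved the theorem below. We state it as it is quoted and used in [MV].

**Theorem A** (Anker [An1]). *Suppose that $m$ is holomorphic and $W$-invariant on $T$, and that $|\partial^Im(\zeta)|\le(1+|\zeta|)^{-|I|}$ on $T$ for $|I|\le J$. Then $\|\operatorname{Op}(m)\|_{\rm weak}\le C_X$.*

This is a local result, in the sense that the kernels it covers are integrable at infinity. It does not apply to $\mathcal L^{iu}$ ($u\neq0$) or $\mathcal L^{-1}$, whose multipliers are singular at $i\rho$. Such powers were treated in [An2, AJ], and Ionescu [Io] proved $L^p$ bounds for multipliers with boundary singularities.

For $m$ holomorphic and $W$-invariant on $T$, let $[m]_\kappa$ be the least $A$ such that
$$|\partial^Im(\zeta)|\le A\max\big(|Q(\zeta)|^{-\kappa-\langle I\rangle},\,|Q(\zeta)|^{-|I|/2}\big)\qquad(\zeta\in T^+,\ |I|\le J).$$
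The maximum is the first term where $|Q|\le1$ and the second where $|Q|\ge1$. For $M$ holomorphic on $\mathbf P$, let $[M]$ be the least $A$ such that
$$|M^{(j)}(z)|\le A\max\big(|z|^{-1-j},|z|^{-j}\big)\qquad(z\in\mathbf P,\ 0\le j\le J).$$
These are the norms of $H'(T_{\mathbf W};J,\kappa)$ and $\mathfrak H(\mathbf P;J,1)$ in [MV].

**Theorem B** (Meda–Vallarino [MV, Theorem 2.10]).

(i) *If $0\le\kappa<1$, then $\|\operatorname{Op}(m)\|_{\rm weak}\le C[m]_\kappa$.*

(ii) *$\|M(\mathcal L)\|_{\rm weak}\le C[M]$.*

The only proof I know of is the original one. Later work such as [MMV, Wr] concerns Hardy spaces or $L^p$ bounds.

The original proof splits off a part covered by Theorem A and estimates the remaining kernel pointwise. Away from the walls of the Weyl chamber it uses the Harish-Chandra expansion. Near the walls it uses the Trombi–Varadarajan expansion and an induction on the rank. It then needs two weak type theorems for the resulting majorants: Strömberg's [St] for (ii), and an anisotropic variant for (i).

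### What is new

We keep the appeal to Theorem A and replace everything after it. The new argument proves more.

**Theorem 1.** *There is a constant $C$, depending only on $X$, such that every holomorphic $W$-invariant $m$ on $T$ with $[m]_1<\infty$ satisfies*
$$\|\operatorname{Op}(m)\|_{\rm weak}\le C[m]_1 .$$

This answers the question in [MV, Remark 2.13]. The value $\kappa=1$ cannot be increased [MV, Remark 2.12]. Both parts of Theorem B follow in a few lines (Section 6).

The idea is as follows. At level $t$, consider a piece of $f$ whose mass on unit balls is about $te^{R}$. The part of the kernel at distances much smaller than $R$ affects only a small set. The part at distances much larger than $R$ is negligible in $L^2$. The part at distances comparable to $R$ is $\mathcal L^{-1}$ composed with an operator bounded on $L^1$, uniformly in $R$. So these contributions can be added in $L^1$ before $\mathcal L^{-1}$ is applied, and $\mathcal L^{-1}$ is of weak type $(1,1)$ because of the spectral gap.

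Several ingredients have precedents:

- The initial splitting is a variant of the one in [MV].
- Cutting off on the Euclidean side and combining support information with Plancherel's theorem comes from [CGT, An1].
- Testing an equation against a truncation of its solution is classical; see [B+]. For related recent weak type arguments, see [CJLL].
- Dividing scales into three ranges according to the height of the function is a familiar device; compare [STW].

## 2. Background

Besides Theorem A, we use only the following standard facts about $X$. Balls are closed. The letters $c,C$ denote positive constants that may change from line to line. On $\mathfrak a$ we write $\hat u(\zeta)=\int u(H)e^{-i\zeta\cdot H}\,dH$, and $\check b$ for the inverse Fourier transform of $b|_{\mathfrak a}$.

**The chamber.** The cone $\overline{\mathfrak a^+}$ is generated by a basis $\omega_1,\dots,\omega_\ell$ of $\mathfrak a$. Since $\rho$ lies in its interior, we may scale the basis so that $\rho=\omega_1+\dots+\omega_\ell$. We have
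$$H\cdot wY\le H\cdot Y,\qquad \rho\cdot H\ge c|H|\qquad(H,Y\in\overline{\mathfrak a^+},\ w\in W).\tag{1}$$
There are at least $\ell$ positive roots, so $n\ge2\ell$ and $J-1\ge\ell$.

**Volume.** By the integration formula in Cartan coordinates, a compact $W$-invariant set $\Omega\subset\mathfrak a$ satisfies
$$|K\exp(\Omega)K|\le C\int_{\Omega\cap\mathfrak a^+}e^{2\rho\cdot H}\,dH.\tag{2}$$
In particular, the volume of balls in $X$ grows at most exponentially.

**The Paley–Wiener and Plancherel theorems.** Let $u\in C_c^\infty(\mathfrak a)$ be $W$-invariant and supported in a compact convex $W$-invariant set $\Omega$. Then $\operatorname{Op}(\hat u)f=f*k_u$, where $k_u$ is smooth and $K$-bi-invariant, and
$$\operatorname{supp}k_u\subset K\exp(\Omega)K,\qquad k_u=\int_{\mathfrak a}\hat u(\xi)\varphi_\xi\,d\mu(\xi),\qquad \|k_u\|_2=\|\hat u\|_{L^2(\mu)}.\tag{3}$$
Here the spherical functions satisfy $|\varphi_\xi|\le1$, and the Plancherel measure $\mu$ has a polynomially bounded density. See [He, Ch. IV, §7], and [OP] for the formulation with convex sets in place of balls. When $\Omega=\{|H|\le R\}$, convolution with $k_u$ enlarges supports by at most $R$.

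We also record an elementary inequality. Let $\zeta=\xi+i\eta\in T^+$. Since $\eta$ is a convex combination of the points $w\rho$, (1) gives $|\eta|^2\le\eta\cdot\rho$. Hence $|\rho-\eta|^2\le|\rho|^2-|\eta|^2$, and so
$$|\zeta'|^2\le|\zeta-i\rho|^2\le\operatorname{Re}Q(\zeta)\le|Q(\zeta)|\qquad(\zeta\in T^+).\tag{4}$$
Thus, on $T^+$, the variable $\zeta$ is bounded where $|Q|\le1$, and $|Q|^{1/2}$ is comparable to $1+|\zeta|$ where $|Q|\ge1$.

## 3. A weak type criterion

**Lemma 2.** $\|\mathcal L^{-1}\|_{\rm weak}\le4|\rho|^{-2}$.

*Proof.* Let $h\in L^1\cap L^2$ be real. Put $u=\mathcal L^{-1}h$ and $v=\max(-t,\min(u,t))$. Then $u,v\in W^{1,2}(X)$ and $\nabla v=\mathbf 1_{\{|u|<t\}}\nabla u$. By the spectral gap,
$$|\rho|^2t^2\,|\{|u|>t\}|\le|\rho|^2\|v\|_2^2\le\|\nabla v\|_2^2=\int\nabla u\cdot\nabla v=\int hv\le t\|h\|_1 .$$
For complex $h$, apply this to the real and imaginary parts at level $t/2$. ∎

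**Proposition 3.** *Let $\Phi f=f*\phi$, where $\phi$ is bounded, $K$-bi-invariant and supported in the ball of radius $1/2$ about the origin. Let $S$ and $S_R$, for $R=1,2,4,\dots$, be bounded operators on $L^2(X)$. Suppose there are $A,\delta>0$ such that, for every $R$:*

(a) *$S_R$ enlarges supports by at most $R$;*

(b) *$\|S\|_{2\to2}\le A$ and $\|S-S_R\|_{2\to2}\le Ae^{-\delta R}$;*

(c) *$(S_{2R}-S_R)\Phi=\mathcal L^{-1}U_R$, where $U_R$ is bounded on $L^2$ and $\|U_Rf\|_1\le A\|f\|_1$ for $f\in L^1\cap L^2$.*

*Then $\|S\Phi\|_{\rm weak}\le C$, where $C$ depends only on $X,\phi,A,\delta$.*

*Proof.* Choose $a>0$ such that $|B(x,R+3)|\le e^{(a-1)R}$ for all $x$ and all $R\ge1$. Then choose an integer $p\ge1$ with $2^p\delta\ge a+1$.

Fix $f\in L^1\cap L^2$ and $t>0$. Put $\nu(x)=\int_{B(x,1)}|f|$, and define
$$E_R=\{te^{aR}<\nu\le te^{2aR}\},\qquad f_R=f\mathbf 1_{E_R},\qquad f_0=f\mathbf 1_{\{\nu\le te^a\}} .$$
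Then $f=f_0+\sum_Rf_R$, and the sum is finite because $\nu\le\|f\|_1$. Write $S\Phi f=F_1+F_2+F_3$, where
$$F_1=\sum_RS_R\Phi f_R,\qquad F_2=\sum_R(S_{2^pR}-S_R)\Phi f_R,\qquad F_3=S\Phi f_0+\sum_R(S-S_{2^pR})\Phi f_R .$$

*The term $F_1$.* Points of $E_R$ at mutual distances greater than $2$ are centres of disjoint unit balls, and the integral of $|f|$ over each of these balls exceeds $te^{aR}$. So a family of such points has at most $e^{-aR}\|f\|_1/t$ elements. Take a maximal family. The balls of radius $2$ about its points cover $E_R$. By (a), the balls of radius $R+3$ cover the support of $S_R\Phi f_R$. Hence
$$|\{F_1\ne0\}|\le\sum_Re^{-R}\|f\|_1/t\le\|f\|_1/t .$$

*The term $F_2$.* Each difference $S_{2^pR}-S_R$ is a sum of $p$ consecutive dyadic differences. By (c), $F_2=\mathcal L^{-1}h$ with $h\in L^1\cap L^2$ and
$$\|h\|_1\le pA\sum_R\|f_R\|_1\le pA\|f\|_1 .$$
Lemma 2 gives $|\{|F_2|>t\}|\le C\|f\|_1/t$.

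*The term $F_3$.* Suppose that $\nu\le s$ on a set $E$. A ball of radius $1/2$ that meets $E$ lies in a unit ball centred in $E$, so $\|\Phi(f\mathbf 1_E)\|_\infty\le\|\phi\|_\infty s$. Since $\Phi$ is bounded on $L^1$, it follows that $\|\Phi(f\mathbf 1_E)\|_2^2\le Cs\|f\|_1$. Applying this to $f_0$ and to each $f_R$, and using (b), we get
$$\|F_3\|_2\le C(t\|f\|_1)^{1/2}\Big(e^{a/2}+\sum_Re^{-\delta2^pR}e^{aR}\Big)\le C(t\|f\|_1)^{1/2}.$$
By Chebyshev's inequality, $|\{|F_3|>t\}|\le C\|f\|_1/t$.

Together, the three bounds give $|\{|S\Phi f|>2t\}|\le C\|f\|_1/t$. ∎

## 4. Two $L^1$ estimates

Fix radial functions $\psi,\chi\in C_c^\infty(\mathfrak a)$ as follows:

- $\psi$ is supported in $\{|H|\le1/2\}$, and $\hat\psi(i\rho)=1$;
- $\chi$ is supported in $\{|H|\le1\}$, equals $1$ on $\{|H|\le1/2\}$, and $0\le\chi\le1$.

The first estimate transfers $L^1$ bounds from $\mathfrak a$ to $X$. It holds uniformly up to the walls of the chamber.

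**Lemma 4.** *Every $W$-invariant $u\in C_c^\infty(\mathfrak a)$ satisfies*
$$\|k_{u*\psi}\|_{L^1(X)}\le C\int_{\mathfrak a^+}|u(Y)|\,e^{\rho\cdot Y}\,dY .$$

*Proof.* For $Y\in\mathfrak a^+$, put $\psi_Y=\sum_{w\in W}\psi(\cdot-wY)$. This function is $W$-invariant, and $|\hat\psi_Y|\le|W|\,|\hat\psi|$ on $\mathfrak a$. By (3), $\|k_{\psi_Y}\|_2\le C$ uniformly in $Y$.

The function $\psi_Y$ is supported in $\Omega=\operatorname{conv}(WY)+\{|H|\le1\}$. By (1), every $H\in\Omega$ satisfies $\omega_j\cdot H\le\omega_j\cdot Y+|\omega_j|$ for all $j$. Use (3) and (2), and integrate in the coordinates $s_j=\omega_j\cdot H$, in which $\rho\cdot H=\sum_j s_j$:
$$|\operatorname{supp}k_{\psi_Y}|\le C\prod_{j=1}^\ell\int_{-\infty}^{\omega_j\cdot Y+|\omega_j|}e^{2s_j}\,ds_j\le Ce^{2\rho\cdot Y}.$$
The Cauchy–Schwarz inequality now gives $\|k_{\psi_Y}\|_1\le Ce^{\rho\cdot Y}$.

Since $u$ is $W$-invariant, $u*\psi=\int_{\mathfrak a^+}u(Y)\psi_Y\,dY$. By the inversion formula in (3) and Fubini's theorem, $k_{u*\psi}=\int_{\mathfrak a^+}u(Y)k_{\psi_Y}\,dY$. Taking $L^1$ norms finishes the proof. ∎

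The second estimate is Euclidean. Say that a holomorphic function $b$ on $T$ belongs to $\mathcal S_N$ if, for every $q\ge0$,
$$|\partial^Ib(\zeta)|\le C_q(1+|\zeta|)^{-q}\,|Q(\zeta)|^{-1-\langle I\rangle}\qquad(\zeta\in T^+,\ |I|\le N).\tag{5}$$
Equivalently, these derivatives are $O(|Q|^{-1-\langle I\rangle})$ where $|Q|\le1$, and are rapidly decreasing where $|Q|\ge1$.

**Lemma 5.** *Let $b\in\mathcal S_N$ with $N>\ell/2$. Then*
$$|\check b(H)|\le Ce^{-\rho\cdot H/2}\quad(H\in\mathfrak a),\qquad\int_{|H|\le2R}|\check b(H)|\,e^{\rho\cdot H}\,dH\le CR\quad(R\ge1),$$
*where $C$ depends on $b$ only through the constants in (5).*

*Proof.* For $0<\varepsilon\le1/2$, put $b_\varepsilon(\xi)=b(\xi+i(1-\varepsilon)\rho)$. We have
$$\big|Q(\xi+i(1-\varepsilon)\rho)\big|=\Big||\xi|^2+\varepsilon(2-\varepsilon)|\rho|^2+2i(1-\varepsilon)|\rho|\xi_\ell\Big|\ge c\big(\varepsilon+|\xi'|^2+|\xi_\ell|\big).\tag{6}$$
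By (5), $b(\xi+is\rho)$ decreases rapidly in $\xi$, uniformly for $0\le s\le1-\varepsilon$. Shifting the contour in the last variable therefore gives
$$\check b_\varepsilon(H)=e^{(1-\varepsilon)\rho\cdot H}\,\check b(H).$$
Taking $\varepsilon=1/2$ proves the first bound. Taking $\varepsilon=1/(2R)$ reduces the second to the estimate $\|\check b_\varepsilon\|_1\le C/\varepsilon$, which we now prove.

Let $d_r\xi=(r^{1/2}\xi',r\xi_\ell)$ and $r_j=2^j\varepsilon$. Put $\theta_0=\chi$, and $\theta_j=\chi-\chi\circ d_2$ for $j\ge1$. By telescoping, $\sum_{j\ge0}\theta_j\circ d_{r_j}^{-1}=1$. Hence
$$b_\varepsilon=\sum_{j\ge0}v_j\circ d_{r_j}^{-1},\qquad\text{where } v_j=\theta_j\cdot(b_\varepsilon\circ d_{r_j}).$$

Each $\theta_j$ is supported in the unit ball, and for $j\ge1$ it vanishes on $\{|\xi|\le1/4\}$. So the right side of (6) is at least $cr_j$ on $d_{r_j}(\operatorname{supp}\theta_j)$, for every $j\geq 0$. Applying $\partial^I$ to $b_\varepsilon\circ d_{r_j}$ produces the factor $r_j^{\langle I\rangle}$. Thus (5) gives $|\partial^Iv_j|\le C/r_j$ for $|I|\le N$.

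Since $N>\ell/2$, the Cauchy–Schwarz inequality and Plancherel's theorem give
$$\|\check v_j\|_1\le C\sum_{|I|\le N}\|\partial^Iv_j\|_2\le C/r_j .$$
The quantity $\|\check v\|_1$ is unchanged when $v$ is composed with an invertible linear map. Therefore $\|\check b_\varepsilon\|_1\le C\sum_jr_j^{-1}\le C/\varepsilon$. ∎

## 5. Proof of Theorem 1

Assume that $[m]_1=1$. All constants below depend only on $X$ and the fixed functions $\psi,\chi$. By the formula for a geometric sum,
$$m=m_0+\sigma\hat\psi,\qquad\text{where}\quad m_0=m\,(1-\hat\psi^2)^{2J+2},\quad\sigma=m\,\hat\psi\sum_{j=0}^{2J+1}(1-\hat\psi^2)^j .$$
Both $m_0$ and $\sigma$ are holomorphic and $W$-invariant on $T$. The entire function $\hat\psi$ and all its derivatives decrease rapidly on $T$.

**Step 1: Theorem A applies to $m_0$.** Consider first the part of $T^+$ where $|Q|\le1$. The function $(1-\hat\psi^2)^{2J+2}$ vanishes to order at least $2J+2$ at $i\rho$. By (4), its derivatives of order $j\le J$ are $O(|Q|^{J+1-j/2})$. The derivatives of $m$ of order at most $J-j$ are $O(|Q|^{-1-J+j})$. So the derivatives of $m_0$ of order at most $J$ are bounded on this bounded set.

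On the part of $T^+$ where $|Q|\ge1$, we have $|\partial^Im|\le C(1+|\zeta|)^{-|I|}$, and Leibniz's rule gives the same bound for $m_0$.

Thus $|\partial^Im_0|\le C(1+|\zeta|)^{-|I|}$ for $|I|\le J$ on $T^+$. By $W$-invariance, this holds on $T=\bigcup_w wT^+$. Theorem A gives $\|\operatorname{Op}(m_0)\|_{\rm weak}\le C$.

**Step 2: estimates for $g=\check\sigma$.** By Leibniz's rule, $\sigma$ and $\zeta_j\sigma$, for $1\le j\le\ell$, belong to $\mathcal S_J$. We claim that
$$\partial_\ell(Q\sigma)\in\mathcal S_{J-1}.$$
Rapid decrease where $|Q|\ge1$ is clear. Where $|Q|\le1$, we have $|\partial^IQ|\le C|Q|^{1-\langle I\rangle}$ for every $I$. Indeed, this follows from (4) if $\langle I\rangle=1/2$, and is trivial otherwise. Hence $|\partial^I(Q\sigma)|\le C|Q|^{-\langle I\rangle}$ there for $|I|\le J$, which proves the claim.

Let $P=|\rho|^2-\Delta$ be the differential operator on $\mathfrak a$ with symbol $Q$. The function $g$ is smooth and $W$-invariant. The functions $g$, $\partial_jg$ and $H_\ell Pg$ are the inverse Fourier transforms of $\sigma$, $i\zeta_j\sigma$ and $i\partial_\ell(Q\sigma)$. Since $J-1\ge\ell>\ell/2$, Lemma 5 gives
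$$\int_{|H|\le2R}\big(|g|+|\nabla g|+|H_\ell Pg|\big)\,e^{\rho\cdot H}\,dH\le CR\qquad(R\ge1).\tag{7}$$
The first bound of Lemma 5, together with (1) and $W$-invariance, gives a $\delta>0$ such that
$$|g(H)|\le Ce^{-4\delta|H|}\qquad(H\in\mathfrak a).\tag{8}$$

**Step 3: Proposition 3 applies to $\sigma\hat\psi$.** Put $\chi_R=\chi(\cdot/R)$ and
$$\Phi=\operatorname{Op}(\hat\psi),\qquad S=\operatorname{Op}(\sigma),\qquad S_R=\operatorname{Op}(\widehat{\chi_Rg}).$$
By (3), $\Phi$ has the required form and (a) holds. Condition (b) follows from (8), since
$$\|S\|_{2\to2}\le\|g\|_1\le C,\qquad\|S-S_R\|_{2\to2}\le\|(1-\chi_R)g\|_1\le Ce^{-\delta R}.$$

For (c), put $\beta=\chi_{2R}-\chi_R$ and
$$u=P(\beta g)=\beta\,Pg-2\nabla\beta\cdot\nabla g-(\Delta\beta)\,g .$$
Then $u\in C_c^\infty(\mathfrak a)$ is $W$-invariant and $\hat u=Q\,\widehat{\beta g}$. Comparing multipliers, we see that
$$(S_{2R}-S_R)\Phi f=\mathcal L^{-1}(f*k_{u*\psi}).$$

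The function $\beta$ is supported in $\{R/2\le|H|\le2R\}$, and $|\nabla\beta|+|\Delta\beta|\le C/R$. By (1), $H_\ell\ge c|H|$ on $\mathfrak a^+$, so $|\beta|\le CH_\ell/R$ there. Consequently
$$|u|\le\frac CR\big(|g|+|\nabla g|+|H_\ell Pg|\big)\mathbf 1_{\{|H|\le2R\}}\qquad\text{on }\mathfrak a^+ .$$
Lemma 4 and (7) give $\|k_{u*\psi}\|_1\le C$, uniformly in $R$. This proves (c).

Proposition 3 gives $\|S\Phi\|_{\rm weak}\le C$. Since $\operatorname{Op}(m)=\operatorname{Op}(m_0)+S\Phi$, Theorem 1 follows. ∎

## 6. Proof of Theorem B

Part (i) follows from Theorem 1, because $[m]_1\le[m]_\kappa$ for $0\le\kappa\le1$.

For (ii), it suffices to show that $[M\circ Q]_1\le C[M]$. This inequality was observed in [MV], and (4) gives a quick proof. By the chain rule, $\partial^I(M\circ Q)$ is a linear combination of the terms
$$\zeta^{I-2\gamma}\,M^{(|I|-|\gamma|)}(Q(\zeta)),\qquad 0\le2\gamma\le I .$$
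Let $\zeta\in T^+$ and $|I|\le J$.

If $|Q|\le1$, then $|\zeta'|\le|Q|^{1/2}$ and $|\zeta_\ell|\le C$ by (4). Each term is then bounded by
$$C[M]\,|Q|^{|I'|/2-|\gamma'|}\,|Q|^{-1-|I|+|\gamma|}=C[M]\,|Q|^{-1-\langle I\rangle+\gamma_\ell}\le C[M]\,|Q|^{-1-\langle I\rangle}.$$

If $|Q|\ge1$, then $|\zeta|\le C|Q|^{1/2}$. Each term is then bounded by
$$C[M]\,|Q|^{|I|/2-|\gamma|}\,|Q|^{-|I|+|\gamma|}=C[M]\,|Q|^{-|I|/2}.$$

Hence $[M\circ Q]_1\le C[M]$, and Theorem 1 applies to $M(\mathcal L)=\operatorname{Op}(M\circ Q)$. ∎
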